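\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\leads{\rightsquigarrow}
\DeclareMathOperator{\ML}{ML}

\begin{document}
\title{Optimal bounds for Borel chromatic numbers of $\Z$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=\{\pm a_1,\dots,\pm a_n\}$ generate $\Z$. Let $\chi(S)$ be the chromatic number of its distance graph, and let $\chi_B(S)$ be the Borel chromatic number of its Schreier graph on the free part of $2^\Z$. We prove that $\chi_B(S)\leq n+2$. This is optimal for every $n$ and improves the bound $\lfloor 3n/2\rfloor+1$ of Gao, Jiang and Wang. We also disprove the stronger inequality $\chi_B(S)\leq\chi(S)+1$, which they left open: the largest value of $\chi_B(S)$ subject to $\chi(S)=k$ is $(2-o(1))k$. In addition, we characterize the sets with $\chi_B(S)=3$ and determine $\chi_B(S)$ for all triples.
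\end{abstract}

\maketitle

\section{Introduction}

The Borel chromatic number of a graph on a Polish space, introduced by Kechris, Solecki and Todorcevic \cite{KST}, is the least number of independent Borel sets that cover the vertices. A basic problem is to decide how much larger it can be than the ordinary chromatic number. This paper is about that problem for actions of $\Z$.

Throughout, a \emph{generating set} is a set $S=\{\pm a_1,\dots,\pm a_n\}$ of integers with $0<a_1<\dots<a_n$ and $\gcd(a_1,\dots,a_n)=1$. The \emph{distance graph} $G(\Z,S)$ joins two integers when their difference is in $S$. We write $\chi(S)$ for its chromatic number. Let $F(2^\Z)$ be the set of aperiodic points of the shift action of $\Z$ on $2^\Z$. The \emph{Schreier graph} $G_S$ joins each $\omega\in F(2^\Z)$ to the points $s\cdot\omega$ with $s\in S$. We write $\chi_B(S)$ for its Borel chromatic number. By a theorem of Greb\'{\i}k and Rozho\v{n} \cite{GR}, this is also its continuous chromatic number.

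Greedy coloring gives $\chi(S)\leq n+1$. Gao, Jiang and Wang \cite[Theorem~1.1]{GJW} proved that $\chi_B(S)\geq 3$ always, that $\chi_B(S)\leq\lfloor 3n/2\rfloor+1$ for $n\geq2$, and that
\begin{equation}\label{eq:interval}
\chi_B(\{\pm1,\dots,\pm n\})=n+2.
\end{equation}
They also showed that $\chi_B(S)\leq m+1$ if $S$ contains no multiple of $m$, and they computed $\chi_B(S)$ for $n=2$. They left open whether $\chi_B(S)$ can exceed $n+2$, whether it can exceed $\chi(S)+1$, and what its value is for $n=3$. We answer these three questions.

Let $\|t\|$ be the distance from $t\in\R$ to the nearest integer. The \emph{maximum loneliness} of $S$ is
$$\ML(S)=\max_{\theta\in\R}\ \min_{1\leq i\leq n}\|a_i\theta\|.$$

\begin{theorem}\label{thm:A}
Every generating set $S=\{\pm a_1,\dots,\pm a_n\}$ has the following properties.
\begin{enumerate}
\item[\rm(1)] $\chi_B(S)\leq n+2$.
\item[\rm(2)] If $m\geq1$ divides exactly $r$ of $a_1,\dots,a_n$, then $\chi_B(S)\leq m(r+1)+1$.
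\item[\rm(3)] $\chi_B(S)=3$ if and only if $\ML(S)>1/3$.
\item[\rm(4)] If $n\leq3$, then $\chi_B(S)=\lfloor 1/\ML(S)\rfloor+1$.
\end{enumerate}
\end{theorem}

By \eqref{eq:interval}, part (1) is optimal for every $n$. It would also follow, through Proposition~\ref{prop:ML} below, from the Lonely Runner Conjecture $\ML(S)\geq1/(n+1)$. That conjecture is known only for small $n$ (see \cite{YGKB}), and our proof does not use it.

We next compare $\chi_B(S)$ with $\chi(S)$. The method of Conley and Miller \cite{CM} gives $\chi_B(S)\leq2\chi(S)-1$; see \cite{Wei} and \cite[Corollary~8.2]{CJMST}. Weilacher \cite{Wei} showed that the corresponding bound is attained by certain nonabelian two-ended groups. For $\Z$, by contrast, every value computed in \cite{GJW} is $\chi(S)$ or $\chi(S)+1$. We show that one color can be saved in the general bound, but that the factor $2$ cannot be lowered.

\begin{theorem}\label{thm:B}
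The following hold.
\begin{enumerate}
\item[\rm(1)] If $S$ is a generating set with $\chi(S)\geq3$, then $\chi_B(S)\leq2\chi(S)-2$.
\item[\rm(2)] For every $\eps>0$ and every sufficiently large $k$, there is a generating set $S$ with $\chi(S)=k$ and $\chi_B(S)\geq(2-\eps)k$.
\end{enumerate}
\end{theorem}

Thus the inequality $\chi_B(S)\leq\chi(S)+1$ holds when $\chi(S)\leq3$, while in general the difference is unbounded. The table sets our results beside the earlier ones.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
 & Previously known & This paper\\
\hline\hline
largest $\chi_B(S)$ & at least $n+2$ & exactly $n+2$\\
with $|S|=2n\geq4$ & at most $\lfloor3n/2\rfloor+1$ & (Corollary~\ref{cor:n+2})\\
\hline
largest $\chi_B(S)$ & at least $k+1$ & at least $(2-o(1))k$ (Theorem~\ref{thm:gap})\\
with $\chi(S)=k\geq3$ & at most $2k-1$ & at most $2k-2$ (Theorem~\ref{thm:2k-2})\\
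\hline
formula for $\chi_B(S)$ & $n\leq2$ & $n\leq3$ (Theorem~\ref{thm:triples})\\
\hline
\end{tabular}
\end{center}

\medskip
Two finer questions are not settled here. One is whether $\{\pm1,\dots,\pm n\}$ is the only set with $\chi_B(S)=n+2$; we confirm this for $n\leq5$. The other is whether the value $2k-2$ occurs for any $k\geq4$.

Section~\ref{sec:2} reduces upper bounds on $\chi_B(S)$ to finding a transition from a periodic coloring of $\Z$ to its shift. Section~\ref{sec:3} proves the general upper bounds, and Section~\ref{sec:4} treats three colors and triples. Theorem~\ref{thm:B} is proved in Section~\ref{sec:5}.

\section{Borel colorings and periodic colorings}\label{sec:2}

\subsection{Preliminaries}

Let $\mu$ be the fair coin-tossing measure on $2^\Z$. It is shift-invariant and gives $F(2^\Z)$ full measure. We use two standard facts: the ergodicity of every nonzero power of the shift, and the marker lemma \cite[Theorem~3.1]{GJ} in dimension one.

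\begin{lemma}\label{lem:erg}
Let $f$ be a Borel map from $F(2^\Z)$ to a countable set, and let $t\neq0$ be an integer. If $f(t\cdot\omega)=f(\omega)$ almost everywhere, then $f$ is constant almost everywhere.
\end{lemma}

\begin{lemma}\label{lem:marker}
For every $d\geq1$ there is a Borel subset of $F(2^\Z)$ that cuts every orbit into intervals of lengths $d$ and $d+1$.
\end{lemma}

\subsection{Transitions between periodic colorings}

Fix a generating set $S$ and a set of $q$ colors. A \emph{$q$-coloring} is a proper coloring of $G(\Z,S)$ with values in this set; it need not use every color. For a function $c$ on $\Z$, put $c^t(x)=c(x+t)$.

\begin{definition}
For periodic $q$-colorings $c$ and $c'$, write $c\leads c'$ if there are a $q$-coloring $e$ and an integer $R\geq0$ such that $e=c$ on $(-\infty,-R]$ and $e=c'$ on $[R,\infty)$.
\end{definition}

This relation is preserved when both colorings are shifted by the same amount. It is also transitive. Indeed, given witnesses for $c\leads c'$ and $c'\leads c''$, move the second one to the right by a large common period of $c'$ and $c''$. The two witnesses then agree on more than $a_n$ consecutive integers, and can be joined there.

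The following criterion is a form of the Two-Tiles Theorem of \cite{GJKS}; compare \cite[Lemma~3.2]{GJW}.

\begin{lemma}\label{lem:crit}
If some periodic $q$-coloring $c$ satisfies $c\leads c^1$, then $\chi_B(S)\leq q$.
\end{lemma}

\begin{proof}
Let $e$ and $R$ witness $c\leads c^1$. Put $\ell=a_n$, and let $h>R+\ell$ be a period of $c$. The restriction of $e$ to $[-h,h-1+\ell)$ and the restriction of $c$ to $[-h,h+\ell)$ both begin and end with the word $c(0)\cdots c(\ell-1)$.

Apply Lemma~\ref{lem:marker} with $d=2h-1$. Color each interval of length $2h-1$ as $e$ colors $[-h,h-1)$, and each interval of length $2h$ as $c$ colors $[-h,h)$. This coloring is Borel. Each interval, together with the next $\ell$ points, carries one of the two restrictions above. Every edge lies in such an extended interval, so the coloring is proper.
\end{proof}

To \emph{paint} a set $I\subseteq\Z$ with a color $\gamma$ means to give all of $I$ the color $\gamma$ and to leave the other integers unchanged.

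\begin{lemma}\label{lem:paint}
Let $c$ be a periodic $q$-coloring.
\begin{enumerate}
\item[\rm(a)] Let $I$ be a periodic independent set containing $c^{-1}(\gamma)$. If $c'$ results from $c$ by painting $I$ with $\gamma$, then $c\leads c'$.
\item[\rm(b)] If $c$ omits a color, then $c\leads\rho\circ c$ for every permutation $\rho$ of the colors.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), paint only $I\cap[0,\infty)$. The class of $\gamma$ stays inside $I$ and the other classes can only shrink, so the result is proper. For (b), it suffices to exchange two colors. This takes at most three applications of (a), with an unused color as temporary storage.
\end{proof}

\section{Upper bounds for Borel chromatic numbers}\label{sec:3}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:A}.

\begin{definition}
Let $D$ be a set of $r\geq0$ positive integers. A function $g\colon\Z\to\{0,\dots,r\}$ is \emph{$D$-greedy} if, for every $x$, the value $g(x)$ is the least nonnegative integer outside $\{g(x-a):a\in D\}$.
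\end{definition}

A $D$-greedy function is a proper coloring of the distance graph $G(\Z,\pm D)$, and its shifts are $D$-greedy. A periodic one always exists. To see this, start with zeros on the negative integers and apply the defining rule at $x=0,1,2,\dots$. Each value is determined by a bounded number of preceding values, so the sequence is eventually periodic. The periodic extension of its tail is $D$-greedy.

The main step is to join two greedy functions using one extra color. We remove one color class at a time, as in the kernel method for list coloring (see \cite{Gal}). Each class switches from the first function to the second inside a window of its own. The windows are disjoint, so each vertex is affected by at most one switch.

\begin{lemma}\label{lem:join}
Let $|D|=r$, and let $g$ and $g'$ be $D$-greedy. There is a proper coloring $e\colon\Z\to\{0,\dots,r+1\}$ of $G(\Z,\pm D)$ that agrees with $g$ at all negative integers and with $g'$ at all sufficiently large integers.
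\end{lemma}

\begin{proof}
Choose $\ell\geq1$ with $D\subseteq[1,\ell]$, and let $W_i=[2i\ell,(2i+2)\ell)$ for $0\leq i\leq r$. We define sets $K_0,\dots,K_r$ in turn. Write $R_i=\Z\setminus\bigcup_{j<i}K_j$. Membership in $K_i$ is decided as follows.
\begin{itemize}
\item For $x<0$, put $x\in K_i$ exactly when $g(x)=i$.
\item For $x=0,1,\dots,2i\ell-1$, in this order, put $x\in K_i$ exactly when $x\in R_i$ and $x-D$ is disjoint from $K_i$.
\item No $x$ with $2i\ell\leq x<(2i+1)\ell$ is in $K_i$.
\item For $x\geq(2i+1)\ell$, put $x\in K_i$ exactly when $g'(x)=i$.
\end{itemize}
On the rays in the first and last clauses, each earlier set $K_j$ is the $j$-th color class of $g$ and of $g'$, respectively. Hence $K_i\subseteq R_i$, and the sets $K_i$ are pairwise disjoint. Each $K_i$ is independent, because its parts on the two sides of the gap are independent and are more than $\ell$ apart.

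We claim that
\begin{equation}\label{eq:dom}
x\in R_{i+1}\setminus W_i\quad\Longrightarrow\quad(x-D)\cap K_i\neq\varnothing.
\end{equation}
If $x<0$, then $g(x)>i$, so $g(x-a)=i$ for some $a\in D$. If $0\leq x<2i\ell$, the claim follows from the second clause. If $x\geq(2i+2)\ell$, then $g'(x)>i$, so $g'(x-a)=i$ for some $a\in D$, and $x-a\geq(2i+1)\ell$. This proves \eqref{eq:dom}.

Now let $x\in R_{r+1}$. It lies in at most one window, so $x-D$ meets at least $r$ of the disjoint sets $K_0,\dots,K_r$. Since $x-D$ has only $r$ elements, none of them is in $R_{r+1}$. Thus $R_{r+1}$ is independent. Let $e=i$ on $K_i$ and $e=r+1$ on $R_{r+1}$. Then $e=g$ on $(-\infty,0)$ and $e=g'$ on $[(2r+1)\ell,\infty)$.
\end{proof}

\begin{theorem}\label{thm:div}
If $m\geq1$ divides exactly $r$ of $a_1,\dots,a_n$, then $\chi_B(S)\leq m(r+1)+1$.
\end{theorem}

\begin{proof}
Let $D=\{a_i:m\mid a_i\}$, and let $g$ be a periodic $D$-greedy function. Our colors are the elements of $(\Z/m\Z)\times\{0,\dots,r\}$ and one more color $*$. Write $\bar x$ for the class of $x$ modulo $m$. For $0\leq j\leq m$, define
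$$c_j(x)=\begin{cases}(\bar x,g^1(x)),&\text{if $x$ is congruent to one of $0,\dots,j-1$,}\\(\bar x,g(x)),&\text{otherwise.}\end{cases}$$
Different residue classes use disjoint sets of colors, and an edge inside a residue class has its length in $D$. So each $c_j$ is proper, and it is clearly periodic.

Let $e$ be given by Lemma~\ref{lem:join} for $g$ and $g^1$. For $j<m$, change $c_j$ on the residue class of $j$: give $x$ the color $(\bar x,e(x))$ if $e(x)\leq r$, and the color $*$ if $e(x)=r+1$. The result is proper and witnesses $c_j\leads c_{j+1}$. Hence $c_0\leads c_m$.

Finally, $c_m$ omits $*$, and $c_0^1$ differs from $c_m$ by a permutation of the colors. Lemma~\ref{lem:paint}(b) gives $c_m\leads c_0^1$, and Lemma~\ref{lem:crit} applies.
\end{proof}

Taking $m=1$ gives the following.

\begin{corollary}\label{cor:n+2}
Every generating set $S=\{\pm a_1,\dots,\pm a_n\}$ satisfies $\chi_B(S)\leq n+2$.
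\end{corollary}

We also need a Borel version of the classical bound $\chi(S)\leq\lceil1/\ML(S)\rceil$, which comes from cutting the circle into equal arcs (see, e.g., \cite{Zhu}).

\begin{proposition}\label{prop:ML}
Every generating set $S$ satisfies $\chi_B(S)\leq\lfloor1/\ML(S)\rfloor+1$.
\end{proposition}

\begin{proof}
Let $q=\lfloor1/\ML(S)\rfloor+1$. Since $\ML(S)>1/q$, there is a rational $\theta\in(0,1)$ with $\|a_i\theta\|>1/q$ for all $i$. Choose an integer $N\geq 1$ with $N\theta\in\Z$ and $\|a_i\theta\|\geq1/q+1/N$ for all $i$. Cut $\R/\Z$ into $q$ equal half-open arcs, and let $c_j(x)$ be the arc containing $x\theta+j/N$. Each $c_j$ is a periodic $q$-coloring. By the choice of $N$, using $c_j$ on the negative integers and $c_{j+1}$ on the others also gives a $q$-coloring. Hence $c_0\leads c_1\leads\dots\leads c_{N\theta}=c_0^1$, and Lemma~\ref{lem:crit} applies.
\end{proof}

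\section{Borel chromatic numbers for small generating sets}\label{sec:4}

For three colors, Proposition~\ref{prop:ML} has a converse. The proof averages the winding number of a $3$-coloring. This is a standard tool in the non-Borel setting; see \cite{KS} for its use on Cayley graphs of abelian groups.

\begin{theorem}\label{thm:three}
A generating set $S$ has $\chi_B(S)=3$ if and only if $\ML(S)>1/3$.
\end{theorem}

\begin{proof}
If $\ML(S)>1/3$, use Proposition~\ref{prop:ML} and the bound $\chi_B(S)\geq3$ from \cite{GJW}.

Conversely, let $f\colon F(2^\Z)\to\Z/3\Z$ be a Borel proper coloring of $G_S$. Let $h_i(\omega)\in\{1,2\}$ represent $f(a_i\cdot\omega)-f(\omega)$. Then
\begin{equation}\label{eq:square}
h_i(\omega)+h_j(a_i\cdot\omega)=h_j(\omega)+h_i(a_j\cdot\omega),
\end{equation}
since the two sides lie in $\{2,3,4\}$ and are congruent modulo $3$.

Let $\alpha\colon\Z^n\to\Z$ be the surjective homomorphism sending the basis vector $e_i$ to $a_i$. Given $\omega$, assign the weight $h_i(\alpha(w)\cdot\omega)$ to the step from $w$ to $w+e_i$ in $\Z^n$, and the opposite weight to the reverse step. By \eqref{eq:square}, all lattice paths from $0$ to $v$ have the same total weight $h(v,\omega)$. Each function $h(v,\cdot)$ is bounded and Borel, and
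$$h(v+w,\omega)=h(v,\omega)+h(w,\alpha(v)\cdot\omega),\qquad h(v,\omega)\equiv f(\alpha(v)\cdot\omega)-f(\omega)\pmod3.$$
Consequently $\varphi(v)=\frac13\int h(v,\omega)\,d\mu(\omega)$ defines a homomorphism $\Z^n\to\R$.

Suppose $\alpha(v)=0$. Then $h(v,\omega)\in3\Z$. Expanding $h(v+w,\omega)$ in both orders gives $h(v,\alpha(w)\cdot\omega)=h(v,\omega)$ for all $w$. By Lemma~\ref{lem:erg}, $h(v,\cdot)$ is constant almost everywhere, so $\varphi(v)\in\Z$. Therefore $\varphi$ induces a homomorphism from $\Z^n/\ker\alpha\cong\Z$ to $\R/\Z$. That is, there is $\theta\in\R$ with $\varphi(e_i)\equiv a_i\theta\pmod1$ for all $i$.

If some $h_i$ were constant almost everywhere, then $f(3a_i\cdot\omega)=f(\omega)$ would hold almost everywhere. By Lemma~\ref{lem:erg}, $f$ would be constant almost everywhere, which is impossible for a proper coloring. Hence $1/3<\varphi(e_i)<2/3$ for every $i$, and $\ML(S)>1/3$.
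\end{proof}

We now use the known small cases of the Lonely Runner Conjecture, with their equality cases. For $n\leq5$ one has $\ML(S)\geq1/(n+1)$, and equality holds exactly when $(a_1,\dots,a_n)$ is one of
\begin{equation}\label{eq:tight}
(1,2,\dots,n),\qquad(1,3,4,7),\qquad(1,3,4,5,9).
\end{equation}
See \cite{Kra} for $n\leq3$ and \cite{BHK} for $n=5$. For $n=4$ the equality cases are due to Chen; see \cite[Corollary~1.3]{YGKB}.

\begin{theorem}\label{thm:triples}
If $n\leq3$, then
$$\chi_B(S)=\left\lfloor\frac1{\ML(S)}\right\rfloor+1=\begin{cases}5,&\text{if $S=\{\pm1,\pm2,\pm3\}$,}\\3,&\text{if $\ML(S)>1/3$,}\\4,&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
In the first case $\ML(S)=1/4$, and \eqref{eq:interval} applies. The second case is Theorem~\ref{thm:three}. In the remaining case $1/4<\ML(S)\leq1/3$. Then Proposition~\ref{prop:ML} gives $\chi_B(S)\leq4$, and Theorem~\ref{thm:three} gives $\chi_B(S)\geq4$.
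\end{proof}

For example, let $S=\{\pm1,\pm5,\pm8\}$. If $\theta\in[0,1/2]$ and both $\|\theta\|$ and $\|5\theta\|$ exceed $1/3$, then $\theta>7/15$, and so $\|8\theta\|<1/3$. Thus $\chi_B(S)=4$, a value obtained by computer in \cite{GJW}.

\begin{corollary}
For $n\leq5$, we have $\chi_B(S)=n+2$ only when $S=\{\pm1,\dots,\pm n\}$.
\end{corollary}

\begin{proof}
Outside the list \eqref{eq:tight}, Proposition~\ref{prop:ML} gives $\chi_B(S)\leq n+1$. Each of the last two tuples in the list has exactly one even entry, so Theorem~\ref{thm:div} with $m=2$ gives $\chi_B(S)\leq5$.
\end{proof}

The tuple $(1,3,4,7)$ also shows that Theorem~\ref{thm:A}(4) does not extend to $n=4$.

\section{Borel chromatic numbers versus chromatic numbers}\label{sec:5}

We begin with the upper bound in Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:2k-2}
If $\chi(S)=k\geq3$, then $\chi_B(S)\leq2k-2$.
\end{theorem}

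\begin{proof}
In a $k$-coloring, some word of length $a_n$ has two disjoint occurrences. Repeating the segment between their starting points gives a periodic coloring $c$ with colors $1,\dots,k$. We regard $c$ as a $(2k-2)$-coloring.

Fix $s\in S$. Let $C_i$ and $C_i'$ be the classes of color $i$ in $c$ and $c^s$, and note that $C_i\cap C_i'=\varnothing$. First paint $C_1',\dots,C_{k-2}'$ with the $k-2$ unused colors. The color $k$ now occurs only in $C_k\cap(C_{k-1}'\cup C_k')\subseteq C_{k-1}'$. Paint $C_{k-1}'$ with $k$. The color $1$ now occurs only in $C_k'$. Paint $C_k'$ with $1$. Lemma~\ref{lem:paint}(a) applies at every step.

The resulting coloring has the same classes as $c^s$, and it omits a color because $k<2k-2$. Thus $c\leads c^s$ by Lemma~\ref{lem:paint}(b). The set of $t$ with $c\leads c^t$ is closed under addition and contains the symmetric generating set $S$. So it contains $1$, and Lemma~\ref{lem:crit} applies.
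\end{proof}

The next theorem gives Theorem~\ref{thm:B}(2).

\begin{theorem}\label{thm:gap}
Let $0<\eps<1/8$. For every sufficiently large $k$ there is a generating set $S$ with $\chi(S)=k$ and $\chi_B(S)\geq(2-8\eps)k$.
\end{theorem}

We will assign types to color classes so that, in any coloring with fewer than $(2-8\eps)k$ colors, most classes have the same type. This majority type is constant along $\Z$ but changes when the coloring is shifted, which a Borel coloring cannot accommodate. An invariant of this kind underlies Weilacher's examples \cite{Wei}, where it is changed by a nontrivial conjugation in the group. The work here is to produce such an invariant in $\Z$. The proof has four parts.

\subsection{Construction of the generating set}

Fix an odd integer $m>26/\eps^2$. From now on $k$ is large in terms of $\eps$ and $m$. Put $p_0=1$. For $1\leq i\leq m$, choose a prime
$$p_i\in\big[(\log k)^{2i},\,2(\log k)^{2i}\big]$$
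that does not divide $mk$. The prime number theorem allows this, since $mk$ has only $O(\log k)$ prime factors. Note that $p_i/p_{i-1}\geq\frac12(\log k)^2\geq2$. Let
$$Y=\Z/mk\Z,\qquad X=\prod_{i=1}^m\Z/p_i\Z,\qquad A=Y\times X,\qquad N=|A|.$$
The reduction map $\pi\colon\Z\to A$ is surjective with kernel $N\Z$. For $y\in Y$, let $\bar y$ be its class modulo $m$. The sets $Y_t=\{y:\bar y=t\}$, for $t\in\Z/m\Z$, are the \emph{layers} of $Y$. Each has $k$ elements. Finally, let
$$J=\{(i,u):1\leq i\leq m,\ u\in\Z/p_i\Z\}.$$
The size of $J$ is at most a fixed power of $\log k$.

\begin{lemma}\label{lem:random}
There is a map $b\colon J\to Y$ with $b(i,u)\in Y_i$ for all $(i,u)$, such that the following hold.
\begin{enumerate}
\item[\rm(a)] If $b(j_1)+b(j_2)+b(j_3)=b(j_4)+b(j_5)+b(j_6)$, then $(j_4,j_5,j_6)$ is a permutation of $(j_1,j_2,j_3)$.
\item[\rm(b)] For $1\leq i\leq m$ and every character $\psi$ of $Y$ that is nontrivial on $Y_0$,
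$$\bigg|\frac1{p_i}\sum_{u\in\Z/p_i\Z}\psi(b(i,u))\bigg|^2\leq\frac1{p_{i-1}}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the elements $b(i,u)\in Y_i$ uniformly and independently. In an equation forbidden by (a), some variable has coefficient $\pm1$, $\pm2$ or $\pm3$ after cancellation. Given the other variables, it has at most three solutions. So (a) fails with probability at most $3|J|^6/k=o(1)$.

In (b), the terms $\psi(b(i,u))$ have mean zero. By Hoeffding's inequality for the real and imaginary parts, a given pair $(i,\psi)$ violates (b) with probability at most
$$4\exp\big(-p_i/(4p_{i-1})\big)\leq4\exp\big(-(\log k)^2/8\big).$$
There are at most $m^2k$ pairs, so (b) also fails with probability $o(1)$.
\end{proof}

Fix such a map and put $B=b(J)$. Property (a) implies the same property for shorter sums. Thus $b$ is injective, and every nonzero element of $B-B$ has a unique representation as a difference of elements of $B$. Define
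$$C=\{(b(i,u),\xi)\in A:(i,u)\in J,\ \xi_i=u\},$$
$$S=\{s\in\Z:|s|<N,\ \pi(s)\notin C-C\}.$$
Let $H$ be the graph on $A$ in which two points are adjacent when their difference is not in $C-C$. Then $\pi$ is a graph homomorphism from $G(\Z,S)$ to $H$. Moreover, two integers at distance at most $N$ are adjacent in $G(\Z,S)$ exactly when their images are adjacent in $H$.

\begin{lemma}
$S$ is a generating set, and $\chi(S)=k$.
\end{lemma}

\begin{proof}
The set $S$ is finite and symmetric, and $0\notin S$. Since $|C-C|\leq|J|^2|X|<N/4$, it contains two consecutive integers. So it generates $\Z$.

A point $(y,\xi)$ with $y\in Y_i$ lies in $C+(h,0)$ for exactly one $h\in Y_0$, namely $h=y-b(i,\xi_i)$. Hence these $k$ translates of $C$ partition $A$. They are independent in $H$, so $\chi(S)\leq k$. Their disjointness also shows that $Y_0\times\{0\}$ is a clique in $H$. Its preimage in $[0,N)$ is a clique of size $k$ in $G(\Z,S)$.
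\end{proof}

\subsection{The independent sets of $H$}

For $I\subseteq A$ and $y\in Y$, write
$$I_y=\{\xi\in X:(y,\xi)\in I\},\qquad Q(I)=\{y\in Y:I_y\neq\varnothing\}.$$

\begin{lemma}\label{lem:anchor}
If $I$ is independent in $H$ and $|Q(I)|\geq3$, then there is a unique pair $(\sigma,z)\in\{\pm1\}\times Y$ with $Q(I)\subseteq z+\sigma B$.
\end{lemma}

\begin{proof}
We have $Q(I)-Q(I)\subseteq B-B$. Fix $y_0\in Q(I)$. Every other point of $Q(I)$ equals $y_0+\beta-\beta'$ for a unique pair $(\beta,\beta')$ of distinct elements of $B$. If $(\beta,\beta')$ and $(\gamma,\gamma')$ are two such pairs, then
$$\beta+\gamma'+\delta'=\beta'+\gamma+\delta$$
for some $\delta,\delta'\in B$. By Lemma~\ref{lem:random}(a), one of $\beta,\gamma'$ equals one of $\beta',\gamma$. So $\beta=\gamma$ or $\beta'=\gamma'$.

Since any two of the pairs agree in a coordinate, they all have the same first coordinate $\beta$, or they all have the same second coordinate $\beta'$. Accordingly, $Q(I)$ is contained in $(y_0+\beta)-B$ or in $(y_0-\beta')+B$.

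For uniqueness, apply Lemma~\ref{lem:random}(a) to sums of two terms. Two distinct translates of $B$, or of $-B$, share at most one point. A translate of $B$ and a translate of $-B$ share at most two.
\end{proof}

In this situation we call $(\sigma,z)$ the \emph{anchor} of $I$, and $(\sigma,\bar z)$ its \emph{type}. Sets with $|Q(I)|\leq2$ have no anchor and no type. By uniqueness, if $I$ has an anchor, then every independent set containing $I$ has the same anchor.

For $y\in Q(I)$, call the section $I_y$ \emph{regular} if $I$ has an anchor and $Q(I)$ contains another point in the layer of $y$. Otherwise call it \emph{exceptional}. An independent set has at most $m$ exceptional sections. An \emph{$i$-hyperplane} is a subset of $X$ obtained by fixing the coordinate $\xi_i$.

\begin{lemma}\label{lem:sections}
Let $I$ be independent in $H$, and let $y\in Q(I)$.
\begin{enumerate}
\item[\rm(a)] $|I_y|\leq|X|/p_1$.
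\item[\rm(b)] If $I_y$ is regular, $I$ has anchor $(\sigma,z)$, and $y=z+\sigma b(i,u)$, then $I_y$ lies in an $i$-hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi,\xi'\in I_y$, then $(0,\xi-\xi')\in C-C$, so $\xi$ and $\xi'$ agree in some coordinate. Hence the sets $I_y+(j,\dots,j)$ for $0\leq j<p_1$ are pairwise disjoint. This proves (a).

For (b), another point of $Q(I)$ in the layer of $y$ has the form $y'=z+\sigma b(i,u')$ with $u'\neq u$. Fix $\xi'\in I_{y'}$. For every $\xi\in I_y$ we have
$$\big(b(i,u)-b(i,u'),\ \sigma(\xi-\xi')\big)\in C-C.$$
Uniqueness of differences in $B$ gives $\sigma(\xi_i-\xi_i')=u-u'$, which determines $\xi_i$.
\end{proof}

\subsection{Covers of $H$ by at most $2k$ independent sets}

Hyperplanes cover $X$ only if, for some $i$, they include all $p_i$ of the $i$-hyperplanes. We will deduce that a cover of $A$ by at most $2k$ independent sets must have almost $k$ members of one type. The main obstacle is that many members may share an anchor. The next lemma controls this, using the rapid growth of the $p_i$.

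For $\nu\colon Y\to\R$, $1\leq i\leq m$ and $\sigma=\pm1$, put
$$M_{i,\sigma}\nu(y)=\frac1{p_i}\sum_{u\in\Z/p_i\Z}\nu(y-\sigma b(i,u)),\qquad E\nu(t)=\frac1k\sum_{z\in Y_t}\nu(z).$$

\begin{lemma}\label{lem:average}
Let $\nu\colon Y\to\{0,1,2,\dots\}$ and $\sigma=\pm1$. The number of pairs $(i,y)$ with
\begin{equation}\label{eq:excess}
M_{i,\sigma}\nu(y)\geq E\nu(\bar y-\sigma i)+\eps
\end{equation}
is at most $12\eps^{-2}\sum_z\nu(z)$.
\end{lemma}

\begin{proof}
First we show that every $f\colon Y\to\R$ satisfies
\begin{equation}\label{eq:L2}
\sum_{y}\big|M_{i,\sigma}f(y)-Ef(\bar y-\sigma i)\big|^2\leq\frac1{p_{i-1}}\sum_zf(z)^2.
\end{equation}
Let $f_0(y)=f(y)-Ef(\bar y)$. This is the orthogonal projection of $f$ onto the span of the characters that are nontrivial on $Y_0$, and the left side of \eqref{eq:L2} is $\sum_y|M_{i,\sigma}f_0(y)|^2$. By Lemma~\ref{lem:random}(b), $M_{i,\sigma}$ multiplies each of these characters by a scalar of modulus at most $p_{i-1}^{-1/2}$. Parseval's identity gives \eqref{eq:L2}.

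Now fix $i$. Write $\nu=\nu^{\rm low}+\nu^{\rm mid}+\nu^{\rm high}$, where the three terms keep the values of $\nu$ in $[0,p_{i-1}]$, $(p_{i-1},p_i]$ and $(p_i,\infty)$, respectively, and are zero elsewhere. If \eqref{eq:excess} holds at $y$, then at least one of the following holds:
\begin{gather*}
M_{i,\sigma}\nu^{\rm high}(y)>0,\qquad M_{i,\sigma}\nu^{\rm mid}(y)\geq\eps/2,\\
M_{i,\sigma}\nu^{\rm low}(y)-E\nu^{\rm low}(\bar y-\sigma i)\geq\eps/2.
\end{gather*}
Count the first case directly, the second by Markov's inequality, and the third by \eqref{eq:L2}. The number of such $y$ is at most
$$\sum_{z:\ \nu(z)>p_i}p_i\ +\ \frac2\eps\sum_{z:\ p_{i-1}<\nu(z)\leq p_i}\nu(z)\ +\ \frac4{\eps^2}\sum_{z:\ \nu(z)\leq p_{i-1}}\frac{\nu(z)^2}{p_{i-1}}.$$
Sum this over $i$. Since $p_i\geq2p_{i-1}$, a point $z$ with $\nu(z)=v\geq1$ contributes at most
$$2v+\frac{2v}\eps+\frac{4v^2}{\eps^2}\cdot\frac2v\leq\frac{12v}{\eps^2}.$$
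This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:cover}
In any list of at most $2k$ independent sets of $H$ that cover $A$, at least $(1-4\eps)k$ members have the same type.
\end{proposition}

\begin{proof}
Let $\nu_\sigma(z)$ be the number of members with anchor $(\sigma,z)$. The number of members of type $(\sigma,t)$ is then $kE\nu_\sigma(t)$. Suppose that $E\nu_\sigma(t)<1-4\eps$ for all $\sigma$ and $t$. We discard three kinds of points $y\in Y$.

(i) Discard $y$ if $M_{i,\sigma}\nu_\sigma(y)\geq E\nu_\sigma(\bar y-\sigma i)+\eps$ for some $i$ and $\sigma$. By Lemma~\ref{lem:average}, there are at most $24k/\eps^2$ such points.

(ii) Discard $y$ if, for some $i$, both $E\nu_{1}(\bar y-i)\geq\eps$ and $E\nu_{-1}(\bar y+i)\geq\eps$. At most $2/\eps$ types $(\sigma,t)$ satisfy $E\nu_\sigma(t)\geq\eps$. So there are at most $1/\eps^2$ possibilities for the pair $(\bar y-i,\bar y+i)$. As $m$ is odd, this pair determines $\bar y$. Thus at most $k/\eps^2$ points are discarded.

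(iii) Discard $y$ if the exceptional sections $I_y$ of the members $I$ have total size at least $\eps^m|X|$. By Lemma~\ref{lem:sections}(a), all exceptional sections together have total size at most $2km|X|/p_1$. So at most $2km/(p_1\eps^m)$ points are discarded, and this is at most $k$ when $k$ is large.

Altogether we have discarded at most $26k/\eps^2<mk=|Y|$ points. Let $y$ be a remaining point. For each $i$, one of $E\nu_1(\bar y-i)$ and $E\nu_{-1}(\bar y+i)$ is less than $\eps$ by (ii), and the other is less than $1-4\eps$. By (i), it follows that
$$M_{i,1}\nu_1(y)+M_{i,-1}\nu_{-1}(y)<\eps+(1-4\eps)+2\eps=1-\eps.$$
Multiplied by $p_i$, the left side counts the members whose anchor $(\sigma,z)$ satisfies $y=z+\sigma b(i,u)$ for some $u$.

By Lemma~\ref{lem:sections}(b), the regular sections over $y$ are therefore covered by a family of hyperplanes that contains fewer than $(1-\eps)p_i$ of the $i$-hyperplanes, for each $i$. Such a family misses more than $\eps^m|X|$ points of $X$. By (iii), the exceptional sections cannot cover all these points. So $\{y\}\times X$ is not covered, a contradiction.
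\end{proof}

\subsection{Completion of the proof}

Let $q<(2-8\eps)k$, and let $c$ be a $q$-coloring of $G(\Z,S)$. Let $T$ be an interval of $N$ or $N+1$ integers. The $q$ sets $\pi(T\cap c^{-1}(\gamma))$ are independent in $H$ and cover $A$. By Proposition~\ref{prop:cover}, at least $(1-4\eps)k>q/2$ of them have the same type. Call this the \emph{majority type} of $c$ on $T$.

Enlarging an independent set preserves its type, if it has one. Hence the majority types on $[x,x+N)$ and on $[x+1,x+N+1)$ both equal the majority type on $[x,x+N+1)$. It follows that the majority type does not depend on $T$. Let $\tau(c)\in\Z/m\Z$ be its second coordinate.

The color classes of $c^1$ on $T$ are those of $c$ on $T+1$, translated by $-1$. This translation changes an anchor $(\sigma,z)$ to $(\sigma,z-1)$. Therefore
\begin{equation}\label{eq:shift}
\tau(c^1)=\tau(c)-1.
\end{equation}

Suppose that $f$ is a Borel proper coloring of $G_S$ with $q$ colors. For $\omega\in F(2^\Z)$, define a $q$-coloring by $c_\omega(x)=f(x\cdot\omega)$, and put $\Phi(\omega)=\tau(c_\omega)$. The map $\Phi$ is Borel, since it depends only on $c_\omega(0),\dots,c_\omega(N-1)$. By \eqref{eq:shift}, we have $\Phi(1\cdot\omega)=\Phi(\omega)-1$ for all $\omega$. In particular $\Phi(m\cdot\omega)=\Phi(\omega)$, so $\Phi$ is constant almost everywhere by Lemma~\ref{lem:erg}. This contradicts $\Phi(1\cdot\omega)\neq\Phi(\omega)$.

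Hence $\chi_B(S)\geq(2-8\eps)k$, and Theorem~\ref{thm:gap} is proved.\qed

\end{document}
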